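\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{step}{Step}

\newcommand\Hrec[1]{\textsc{$#1$-Recolouring}}

\title{A Short Proof of Hardness for Recolouring on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a fixed graph $H$, the \Hrec{H} problem asks whether one homomorphism to $H$ can be turned into another by changing the image of one vertex at a time. Lee, Noel and Siggers showed that it is PSPACE-complete for every $K_{2,3}$-free quadrangulation of the sphere other than the $4$-cycle. We give a short proof by a direct reduction from the reconfiguration of $3$-SAT, in which a variable is one vertex, a clause is one vertex and an occurrence of a literal is one path. The paths are found by following a straight strip of faces until it closes up. The same argument yields their theorems on the projective plane, on wheels and on reflexive triangulations of the sphere.
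\end{abstract}
\maketitle

\section{Introduction}

Our graphs are finite and undirected and have no parallel edges. A graph is \emph{irreflexive} if it has no loops and \emph{reflexive} if it has a loop at each vertex. An \emph{$H$-colouring} of $G$ is a map $V(G)\to V(H)$ which sends edges to edges, and the image of a vertex is its \emph{colour}. For irreflexive $H$, an $H$-colouring $f$ \emph{reconfigures} to an $H$-colouring $g$ if they are joined by a sequence of $H$-colourings in which consecutive terms differ at one vertex. For fixed $H$, the \Hrec{H} problem is as follows.
\begin{itemize}
\item[] \textbf{Instance:} Two $H$-colourings $f$ and $g$ of a graph $G$.
\item[] \textbf{Question:} Can $f$ be reconfigured to $g$?
\end{itemize}
A sequence can be guessed one term at a time, so the problem lies in NPSPACE, which equals PSPACE~\cite{Savitch}. See~\cite{Nishimura} for a survey of problems of this kind.

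Cereceda, van den Heuvel and Johnson~\cite{3col} solved \Hrec{K_3} in polynomial time, and Wrochna~\cite{Wrochna} did the same for every irreflexive $H$ with no $4$-cycle. The problem is PSPACE-complete for cliques on at least four vertices~\cite{4col}, for circular cliques of ratio at least four~\cite{circular} and for odd wheels~\cite{wheelFrozen}. A much larger class of hard cases was found by Lee, Noel and Siggers. A \emph{quadrangulation} of a surface is a connected irreflexive graph embedded so that each face is a disc bounded by a $4$-cycle.\footnote{Allowing arbitrary boundary walks of length four would add only the path with two edges, drawn on the sphere.} A graph is \emph{$F$-free} if it has no subgraph isomorphic to $F$.

\begin{thm}[Lee, Noel and Siggers~\cite{LNS}]
\label{quadThm}
\Hrec{H} is PSPACE-complete for every $K_{2,3}$-free quadrangulation $H$ of the sphere other than the $4$-cycle.
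\end{thm}

Our purpose is to give a simpler proof. The argument in~\cite{LNS} starts from \Hrec{K_4}, encodes a colour by four bits and constrains the bits by two kinds of gadget, whose reconfiguration sequences must be synchronized. The first kind requires a digraph on the diagonals of all faces to be strongly connected. This is proved by a degree count, an argument through the planar dual and an Euler circuit. The second kind is assembled from five gadgets of the first. We know of no other proof of the full theorem. M\"uhlenthaler, Siggers and Suzan~\cite{MSS} relate some of its cases to the reflexive setting, but take the hardness itself from~\cite{LNS}.

Two observations replace this machinery. First, if $0$ is a vertex of degree three, then a single vertex confined to the neighbourhood of $0$ can serve as a clause: its colour names a true literal. Second, if the variables also take their colours in this neighbourhood, then a signal never has to be steered to a new place in $H$. It only has to return to where it started, and a straight strip of faces does so because $H$ is finite.

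Several ingredients are inherited. The frozen copy of $H$, the choice of a vertex of degree three, and the relation $\to$ below, with its symmetry and its use along a ladder, all come from~\cite{LNS}. Vertices with small lists, joined by paths which forbid one pair of colours, were used earlier by Bonsma and Cereceda~\cite{4col}. Letting a clause name a true literal is a standard encoding, and closed strips of faces are classical objects (zones and Petrie walks).

The sphere enters the proof only through Euler's formula, so we obtain slightly more. A \emph{face set} of a graph is a set of $4$-cycles such that every edge lies in exactly two of them.

\begin{thm}
\label{genThm}
Let $H$ be a $K_{2,3}$-free irreflexive graph without isolated vertices. If $H$ has a face set and a vertex of degree at most three, then \Hrec{H} is PSPACE-complete.
\end{thm}

This applies directly to the graphs of~\cite[Theorems~1.2 and~1.3]{LNS}. The \emph{wheel} $W_n$ is obtained by joining a new vertex to all vertices of an $n$-cycle.

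\begin{cor}[\cite{LNS}]
\label{ppCor}
Let $H$ be a non-bipartite $K_{2,3}$-free quadrangulation of the projective plane, or a wheel $W_n$ with $n\geq3$ and $n\neq4$. Then \Hrec{H} is PSPACE-complete, even for bipartite $G$.
\end{cor}

When $G$ and $H$ are reflexive, one also requires the new colour of a recoloured vertex to be adjacent to its old colour. A \emph{reflexive triangulation} is obtained by adding all loops to a connected plane graph whose faces are bounded by triangles. Our reduction covers this case too.

\begin{thm}[\cite{LNS}]
\label{triThm}
For every $K_4$-free reflexive triangulation $H$ other than the triangle, \Hrec{H} is PSPACE-complete for reflexive $G$.
\end{thm}

In Section~\ref{reductionSection} we give the reduction, assuming that $H$ contains certain ``wires.'' In Section~\ref{quadSection} we find the wires, which completes the proofs of Theorems~\ref{quadThm} and~\ref{genThm}. Corollary~\ref{ppCor} is deduced in Section~\ref{wheelSection} and Theorem~\ref{triThm} in Section~\ref{triSection}. We do not treat the extension of Theorem~\ref{triThm} to the locally triangulated graphs of~\cite{LNS}.

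\section{The Main Reduction}
\label{reductionSection}

Two satisfying assignments of a formula are \emph{connected} if they are joined by a sequence of satisfying assignments in which consecutive terms differ on one variable. The following is the only hardness result that we use.

\begin{thm}[Gopalan, Kolaitis, Maneva and Papadimitriou~\cite{SAT}]
\label{satThm}
It is PSPACE-complete to decide whether two given satisfying assignments of a given $3$-CNF formula are connected.
\end{thm}

Write $N(v)$ for the neighbourhood of $v$ in $H$. The graph $H$ is \emph{stiff} if $N(v)\subseteq N(w)$ implies $v=w$. A \emph{list} is an intersection of one or more neighbourhoods.

\begin{defn}
For vertices $a,b,c,d$ of $H$, write
\[(a,b)\to(c,d)\quad\text{if}\quad ac,bc,bd\in E(H)\text{ and }ad\notin E(H).\]
A \emph{switch} is an ordered pair $(a,b)$ of distinct vertices such that $\{a,b\}$ is a list. A \emph{wire} is a sequence of switches $s_1\to s_2\to\cdots\to s_m$, possibly with repetitions. Given a three-element list $T$ and $i\in T$, a switch $s$ \emph{tests} $i$ if $(i,j)\to s$ for both $j\in T\setminus\{i\}$.
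\end{defn}

Think of the first entry of a switch as \emph{on} and the second as \emph{off}. If adjacent vertices $y$ and $y'$ take their colours from switches $s\to s'$, then the edge $yy'$ says exactly that $y'$ is on whenever $y$ is on. Likewise, if $y$ takes its colour from $T$ and $y'$ from a switch testing $i$, then the edge says exactly that $y'$ is on whenever $y$ has colour $i$.

\begin{lem}
\label{wiresImplyHard}
Let $H$ be a stiff irreflexive graph with a three-element list $T=\{1,2,3\}$. Suppose that, for all distinct $i,j\in T$, there is a wire from a switch testing $i$ to $(i,j)$. Then \Hrec{H} is PSPACE-complete.
\end{lem}

\begin{proof}
We first redirect the wires. Let $\{i,j,k\}=T$. The pair $(i,k)$ is a switch, since it ends a wire. Placing it in front of the given wire to $(i,j)$ yields a wire from $(i,k)$ to $(i,j)$. As $(a,b)\to(c,d)$ is equivalent to $(d,c)\to(b,a)$, there is also a wire from $(j,i)$ to $(k,i)$. So a wire can change either coordinate, and there is a wire from each term to the next in
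\[(1,2),\ (1,3),\ (2,3),\ (2,1),\ (3,1),\ (3,2),\ (1,2).\]
By concatenation we obtain, for each $i\in T$, wires $P_i^+$ and $P_i^-$ which begin with a switch testing $i$ and end with $(1,2)$ and $(2,1)$, respectively. These six wires depend only on $H$.

Now let $\sigma$ and $\tau$ be satisfying assignments of a $3$-CNF formula. We may assume that each clause has exactly three literals, not necessarily distinct, and that no clause contains a variable together with its negation. Build a graph $G$, in polynomial time, as follows.

\begin{step}
For each variable $x$, add a vertex $x$ with list $\{1,2\}$, where $1$ means true and $2$ means false. For each clause $C$, add a vertex $C$ with list $T$.
\end{step}

\begin{step}
For each clause $C=\ell_1\vee\ell_2\vee\ell_3$ and each $i\in T$, let $s_1\to\cdots\to s_m$ be $P_i^+$ if $\ell_i$ is positive and $P_i^-$ otherwise. Add a path $Cy_1\cdots y_m$, where $y_m$ is the variable of $\ell_i$ and each $y_t$ with $t<m$ is a new vertex whose list consists of the entries of $s_t$.
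\end{step}

\begin{step}
Add a copy $H^*$ of $H$, with $v^*$ denoting the copy of $v$. For each vertex $y$ outside $H^*$, write its list as $\bigcap_{v\in S}N(v)$ and join $y$ to $v^*$ for all $v\in S$.
\end{step}

Consider a map $V(G)\to V(H)$ which sends every $v^*$ to $v$. It is an $H$-colouring if and only if every other vertex gets a colour from its list and, on each path,
\begin{equation}
\label{chain}
C\text{ has colour }i\ \Rightarrow\ y_1\text{ is on}\ \Rightarrow\ \cdots\ \Rightarrow\ y_{m-1}\text{ is on}\ \Rightarrow\ \ell_i\text{ is true}.
\end{equation}
Call such a colouring \emph{standard} for a satisfying assignment if the variables are coloured according to the assignment, the inner vertices of each path are all on if its literal is true and all off otherwise, and the colour of each clause names a true literal. Standard colourings exist by \eqref{chain}. Any two for the same assignment reconfigure to one another, as we can recolour the clauses one by one. Let $f$ and $g$ be standard for $\sigma$ and $\tau$. By Theorem~\ref{satThm}, it suffices to show that $f$ reconfigures to $g$ if and only if $\sigma$ and $\tau$ are connected.

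Suppose that $f$ reconfigures to $g$. No vertex of $H^*$ is ever recoloured, since the first such change, from $v$ to $w$ say, would give $N(v)\subseteq N(w)$. Hence \eqref{chain} holds throughout, and the colours of the variables always form a satisfying assignment. Each step changes at most one variable, so $\sigma$ and $\tau$ are connected.

For the converse, we may assume by induction that $\sigma$ and $\tau$ differ on a single variable $x$. Each clause has a literal which is true under both, since otherwise it would contain $x$ and $\neg x$. Starting from $f$, recolour each clause to name such a literal. On each path whose literal is about to become false, turn off $y_1,\dots,y_{m-1}$ in this order. Then recolour $x$. Finally, on each path whose literal has become true, turn on $y_{m-1},\dots,y_1$ in this order. Every step preserves \eqref{chain}, and the resulting colouring is standard for $\tau$, so it reconfigures to $g$.
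\end{proof}

\section{Wires for Quadrangulations}
\label{quadSection}

\begin{proof}[Proof of Theorem~\ref{genThm}]
We verify the hypotheses of Lemma~\ref{wiresImplyHard}. Call the members of the face set \emph{faces}. As $H$ is $K_{2,3}$-free, every $4$-cycle $abcd$ satisfies $N(a)\cap N(c)=\{b,d\}$. Thus, opposite vertices of a face form a list, and
\begin{equation}
\label{unique}
\text{a path with two edges lies in at most one $4$-cycle.}
\end{equation}
In particular, the two faces containing an edge $uv$ use different second edges at $u$. So every vertex has degree at least three. Distinct vertices have at most two common neighbours, and therefore $H$ is stiff. Let $0$ be a vertex of degree three and let $T=N(0)=\{1,2,3\}$.

Let $R$ be the graph whose vertices are the ordered pairs $(u,v)$ with $uv\in E(H)$, where $(u,v)$ is adjacent to $(u',v')$ if $uvv'u'$ is a face. Each $(u,v)$ has exactly two neighbours, one for each face containing $uv$. Hence $R$ is a disjoint union of cycles.

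Let $\{i,j,k\}=T$. Of the two faces containing the edge $0j$, one uses $0i$ and the other uses $0k$. So the cycle of $R$ through $(0,j)$ can be written as $(u_t,v_t)$, $t\in\mathbb{Z}_m$, with
\[u_0=i,\qquad (u_1,v_1)=(0,j),\qquad u_2=k;\]
see Figure~\ref{stripFig}. The pair $s_t=(u_t,v_{t+1})$ consists of opposite vertices of a face, so it is a switch.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.7cm,y=1.3cm,
  dot/.style={circle,fill=black,inner sep=0pt,minimum size=1.5mm}]
\foreach \x/\bl/\tl in {0/{u_0=i}/{v_0}, 1/{u_1=0}/{v_1=j}, 2/{u_2=k}/{v_2},
                        3/{u_3}/{v_3}, 5/{u_m=i}/{v_m}, 6/{0}/{j}}{
  \draw (\x,0)--(\x,1);
  \node[dot,label=below:{$\bl$}] at (\x,0) {};
  \node[dot,label=above:{$\tl$}] at (\x,1) {};
}
\foreach \y in {0,1}{\draw (0,\y)--(3.4,\y); \draw (4.6,\y)--(6,\y);}
\node at (4,0.5) {$\cdots$};
\foreach \x/\n in {0/0,1/1,2/2,5/m}{
  \draw[dashed] (\x,0)--(\x+1,1);
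  \node at (\x+0.3,0.68) {$s_{\n}$};
}
\end{tikzpicture}
\caption{The strip of faces across the edge $0j$, followed until it repeats. It may cross itself in $H$. The dashed diagonals are the switches.}
\label{stripFig}
\end{figure}

We claim that $s_t\to s_{t+1}$ for all $t$. The edges $u_tu_{t+1}$, $v_{t+1}u_{t+1}$ and $v_{t+1}v_{t+2}$ are present. If $u_tv_{t+2}$ were an edge, then the $4$-cycle $u_tu_{t+1}v_{t+1}v_{t+2}$ would share two consecutive edges with each of the two faces containing $u_{t+1}v_{t+1}$. By \eqref{unique} it would equal both, which is impossible. This proves the claim.

Thus $s_1\to\cdots\to s_m$ is a wire ending with $s_m=s_0=(i,j)$. Its first switch is $s_1=(0,v_2)$. We have $(i,j)=s_0\to s_1$, and also $(i,k)\to s_1$ because $k=u_2$ is adjacent to both $0$ and $v_2$. So $s_1$ tests $i$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quadThm}]
Every edge lies on two faces. If two faces had the same boundary, then together they would cover the sphere and $H$ would be a $4$-cycle. So the boundaries form a face set. Euler's formula gives $|E(H)|=2|V(H)|-4$, and so some vertex has degree at most three. Now apply Theorem~\ref{genThm}.
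\end{proof}

\section{Projective Planes and Wheels}
\label{wheelSection}

\begin{proof}[Proof of Corollary~\ref{ppCor}]
We first check the hypotheses of Theorem~\ref{genThm}. In the projective plane, two faces cannot have the same boundary, as they would form a sphere. So the boundaries form a face set, and Euler's formula gives $|E(H)|=2|V(H)|-2$, which forces a vertex of degree at most three.

In a wheel with centre $\alpha$ and rim $x_1\cdots x_n$, the $n$ cycles $\alpha x_{t-1}x_tx_{t+1}$ form a face set and the rim vertices have degree three. If two vertices have three common neighbours, then one of them is some $x_t$ and the other is a second rim vertex adjacent to $x_{t-1}$ and $x_{t+1}$. This happens only when $n=4$.

To obtain bipartite instances we use an idea of Wrochna~\cite{WrochnaMasters}. Let $H'$ be the graph on $V(H)\times\{0,1\}$ in which $(u,0)$ is adjacent to $(v,1)$ whenever $uv\in E(H)$. It has the same degrees as $H$, it is $K_{2,3}$-free, and the two lifts of each face of $H$ together form a face set. So our reduction applies to $H'$. Let $(G,f,g)$ be an instance which it produces.

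Every vertex of $G$ has a neighbour in the copy of $H'$, on which $f$ and $g$ agree and which is never recoloured. Hence $f$, $g$ and all colourings reachable from them have the same second coordinate $c:V(G)\to\{0,1\}$, and $c$ is a bipartition of $G$. The map $h\mapsto(h,c)$ identifies the $H$-colourings of $G$ with the $H'$-colourings having second coordinate $c$. Dropping that coordinate therefore gives an equivalent bipartite instance of \Hrec{H}.
\end{proof}

\section{Wires for Reflexive Triangulations}
\label{triSection}

In this section $H$ is reflexive, so that $v\in N(v)$. Lemma~\ref{wiresImplyHard} remains true, for reflexive $G$, provided that $T$ and all switches in the given wires are cliques. To see this, add a loop at each vertex of $G$ in its proof. Every recolouring which we prescribed stays within a list, and so moves a colour to an adjacent one. A first change of some $v^*$ from $v$ to $w$ still forces $N(v)\subseteq N(w)$, since $w$ is now required to be adjacent to $v$. The rest of the proof is unchanged.

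\begin{proof}[Proof of Theorem~\ref{triThm}]
As $H$ is not a triangle, each non-loop edge lies in two faces with different third vertices. As $H$ is $K_4$-free, each face $abc$ satisfies $N(a)\cap N(b)\cap N(c)=\{a,b,c\}$. So every face is a list, and so is every non-loop edge, being the intersection of two faces. If $N(v)\subseteq N(w)$, then $w$ belongs to every list containing $v$. Two edges at $v$ meet only in $v$, and thus $H$ is stiff.

Let $T=\{i,j,k\}$ be a face. Send each ordered face $(a,b,c)$ to $(b,c,d)$, where $bcd$ is the other face containing $bc$. This map is injective, and hence a permutation. The orbit of $(i,j,k)$ gives a sequence $v_0=i$, $v_1=j$, $v_2=k$, $v_3,\dots$ of some period $m$, in which any three consecutive terms form a face and $v_t\neq v_{t+3}$. By $K_4$-freeness, $v_t$ is not adjacent to $v_{t+3}$. Therefore the switches $s_t=(v_{2t},v_{2t+1})$ satisfy $s_t\to s_{t+1}$, and $s_1\to\cdots\to s_m$ is a wire ending with $s_m=s_0=(i,j)$. Its first switch $(k,v_3)$ tests $i$, because $(i,j)\to s_1$ and $k$ is adjacent to both $k$ and $v_3$. The reflexive form of Lemma~\ref{wiresImplyHard} now applies.
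\end{proof}

\end{document}
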